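\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\title{\Large\bf A short proof of global well-posedness for the\\ Vaigant--Kazhikhov system on the plane with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We give a short proof that the 2D compressible Navier--Stokes equations with constant shear viscosity and bulk viscosity $\rho^\beta$, $\beta>3$, have a unique global classical solution for the large data with vacuum considered by Jiu, Wang and Xin. The density is bounded by three unweighted energy estimates and a logarithmic Sobolev inequality. No commutator estimate, no potential of the momentum and no preliminary $L^p$ estimate of the density is used, and the weighted bounds on the velocity follow afterwards from elliptic theory. We also show that three of the regularity assertions in the theorem of Jiu, Wang and Xin are false as stated, and we prove them in corrected form.

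\section{Introduction and main results}

This paper is about the Cauchy problem on $\R^2$ for the barotropic system
\begin{equation}\label{CNS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\LL_\rho u:=\mu\Delta u+\nabla((\mu+\lambda)\dv u),\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
The unknowns are the density $\rho\ge0$ and the velocity $u$. The shear viscosity $\mu>0$ is constant, and
\begin{equation}\label{laws}
\lambda=\rho^\beta,\quad \beta>3,\qquad P=\rho^\gamma,\quad\gamma>1 .
\end{equation}

Vaigant--Kazhikhov \cite{VK} discovered that this model has global smooth solutions for large data with positive density on a square. Weak solutions were studied by Perepelitsa \cite{P}. On the torus, Jiu--Wang--Xin \cite{JWX2} admitted vacuum and Huang--Li \cite{HL1} reached $\beta>\frac43$. On the plane with vacuum at infinity, the local theory is due to Li--Liang \cite{LiL}. Global solutions were obtained by Jiu--Wang--Xin \cite{JWX} for $\beta>3$, and by Huang--Li \cite{HL2} for $\beta>\frac43$ under decay assumptions on the derivatives of $\rho_0$. Recently Fan--Jiang--Li--L\"u \cite{FJLL} constructed global strong solutions for all $\beta>1$. The endpoint $\beta=1$ was then treated by Li--Liang--Ye \cite{LLY} on the plane and by Fan--Huang--Lei \cite{FHL} on the torus.

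In each of these works the main task is to bound the density. The proofs in \cite{JWX,HL2,FJLL,LLY,FHL} all begin by improving its integrability, using a transport equation that contains $\Delta^{-1}\dv(\rho u)$. In \cite{JWX} this step is coupled to weighted energy estimates, and in the other four papers it rests on commutator theorems. Our purpose is to show that for $\beta>3$ the whole step can be omitted, for every $\gamma>1$.

Write $\jx=(1+|x|^2)^{1/2}$ and $\dot f=f_t+u\cdot\nabla f$. For a fixed $T$, we abbreviate $L^p(0,T;E)$ to $L^pE$ and $C([0,T];E)$ to $CE$. Let $V$ be the space of $v\in H^1_{loc}(\R^2)$ with $\nabla v\in L^2$, normed by $\|v\|_V=|\bar v|+\|\nabla v\|_{L^2}$, where $\bar v$ is the mean of $v$ over the unit disc.

\begin{Theorem}\label{main}
Assume \eqref{laws}, $2<q<\infty$ and $0<\alpha<\min\{2,\alpha_1\}$. Let
\begin{gather}
0\le\rho_0\not\equiv0,\qquad \rho_0,P(\rho_0)\in W^{2,q},\qquad \jx^{\alpha_1}\rho_0\in L^1,\qquad \nabla u_0\in H^1,\label{data}\\
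\LL_{\rho_0}u_0-\nabla P(\rho_0)=\sqrt{\rho_0}\,g\quad\text{for some }g\in L^2.\label{cc}
\end{gather}
Then \eqref{CNS} has a global classical solution with the following properties for every $T>0$.

\smallskip\noindent{\rm(a)} The density is bounded, and
\begin{gather*}
\rho,P\in CW^{2,q},\qquad \jx^{\alpha_1}\rho\in CL^1,\qquad \nabla u\in L^2L^\infty,\qquad t\nabla^3u\in L^\infty L^q,\\
\jx^{\alpha/2}\sqrt\rho\,u,\ \ \jx^{\alpha/2}\nabla u,\ \ \nabla^2u,\ \ \sqrt\rho\,\dot u\ \in CL^2,\\
\nabla u_t,\ \sqrt t\sqrt\rho\,u_{tt}\in L^2L^2,\qquad \sqrt t\,\nabla u_t,\ t\sqrt\rho\,u_{tt}\in L^\infty L^2 .
\end{gather*}
{\rm(b)} There is a continuous function $u_\infty:[0,T]\to\R^2$ such that
\[
u-u_\infty\in CL^{4/\alpha},\quad \sqrt t\,(u-u_\infty)_t\in L^2L^{4/\alpha},\quad t(u-u_\infty)_t\in L^\infty(L^{4/\alpha}\cap L^\infty).
\]
{\rm(c)} $\jx^{\alpha/2}\sqrt\rho\,\dot u\in C((0,T];L^2)\cap L^2L^2$, and its $L^2$ norm is $O(t^{-1/2})$.

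\smallskip\noindent{\rm(d)} If $\nabla^2P(\rho_0)\in L^2$, then
\[
\nabla^3u,\ \sqrt t\,\nabla^2u_t,\ t\nabla u_{tt}\in L^2L^2,\qquad \sqrt t\,\nabla^3u,\ t\nabla^2u_t\in L^\infty L^2 .
\]
The solution is unique among classical solutions with $u\in CV$ and $\nabla u\in L^2L^\infty$.
\end{Theorem}

The hypotheses of \cite[Theorem 1.1]{JWX} are stronger than ours, apart from the trivial case $\rho_0\equiv0$, in which $\rho$ and $\nabla u$ vanish. They also require
\begin{equation}\label{extra}
\jx^{\alpha/2}(\sqrt{\rho_0}u_0,\nabla u_0,g)\in L^2,\qquad \alpha^2<4(\sqrt2-1),\qquad \gamma\le2\beta\ \text{ if }\alpha\le1 .
\end{equation}
Theorem \ref{main} contains the existence, the uniqueness and all the regularity asserted there, with three exceptions:
\begin{itemize}
\item[(i)] in place of (b), it is asserted that $u\in CL^{4/\alpha}$, $u_t\in L^2L^{4/\alpha}$ and $\sqrt t\,u_t\in L^\infty L^{8/\alpha}$;
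\item[(ii)] the continuity in (c) is asserted at $t=0$ as well;
\item[(iii)] the conclusion of (d) is asserted without assuming $\nabla^2P(\rho_0)\in L^2$.
\end{itemize}
We do not prove these three assertions, because each of them is false.

\begin{Theorem}\label{sharp}
Each of {\rm(i)}, {\rm(ii)} and {\rm(iii)} fails for some exponents and data that satisfy \eqref{laws}--\eqref{extra} and $u_0\in L^{4/\alpha}$. Moreover, the conclusion of {\rm(d)} holds only if $\nabla^2P(\rho_0)\in L^2$.
\end{Theorem}

\begin{Remark}
The best constant in $\||x|^{a-1}v\|_{L^2}\le C\||x|^a\nabla v\|_{L^2}$ is $1/a$. In \cite[Lemma 2.3]{JWX} it is taken to be $a$, and the weighted energy estimates behind (i) and (ii) depend on that value. The condition $\nabla^2P(\rho_0)\in L^2$ is used tacitly in \cite[Lemma 4.3]{JWX}. We refer to the arXiv version of \cite{JWX} throughout. For the inhomogeneous incompressible system, a time-dependent velocity at infinity appears in Fan--L\"u--Wang \cite{FLW}.
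\end{Remark}

\begin{Remark}
The density bound is obtained as follows. Let $F$ be the effective viscous flux, $R=1+\sup\rho$ and $I=1+\int_0^T\|F\|_{L^\infty}dt$. Let $Y$ be the first-order energy \eqref{Y}, which includes a pressure term. For $\kappa>1$ close to $1$ we prove
\[
R^\beta\le CI,\qquad I\le CR^{\kappa+\frac12}\Big(1+\int_0^TY\,dt\Big)^{1/2},\qquad \int_0^TY\,dt\le CI .
\]
Hence $R^\beta\le CR^{2\kappa+1}$, which bounds $R$ when $\beta>3$. The third inequality is the new point. It uses only the basic energy estimate, and it replaces the $L^p$ estimates of the density. It does not give the smaller exponents of \cite{HL2,FJLL,LLY}.

Much of the rest is borrowed. The energy of the flux and the vorticity comes from \cite{VK}, and its logarithmic estimate from \cite{HL1,HL2}, after ideas in \cite{De,P}. A pressure term of the same form as ours is used in \cite{FHL}. Estimating $\|F\|_{L^\infty}$ by interpolation and the Cauchy--Schwarz inequality in time is the approach of \cite{FJLL}. These last two papers are the closest to ours. The estimates on material derivatives follow Hoff \cite{H}, Lemma \ref{gradrho} follows Huang--Li--Xin \cite{HLX}, the data are approximated in the manner of Cho--Kim \cite{CK}, and uniqueness is proved in Lagrangian coordinates as in \cite{Da,DM}.
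\end{Remark}

Section 2 contains the local theory and some inequalities. The density is bounded in Section 3, and the higher derivatives in Section 4. Both theorems are proved in Section 5.

\medskip\noindent\emph{Notations.} We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $p'$ for the conjugate exponent, $\int$ for the integral over $\R^2$, and $B_r$ for the disc $|x|<r$. Also $(\nabla v)_{ij}=\partial_jv_i$, $\curl v=\partial_1v_2-\partial_2v_1$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The divergence of a matrix is taken by rows. A \emph{bump} is the square of a function in $C_c^\infty$, so its $\gamma$-th power is $C^2$. We fix a bump $\chi\le1$ that is supported in $B_2$ and equals $1$ on $B_1$.

\section{Preliminaries}

Set
\[
\theta=\dv u,\quad\omega=\curl u,\quad\nu=2\mu+\lambda,\quad F=\nu\theta-P,\quad \sigma(v)=\mu\nabla v+(\mu+\lambda)(\dv v)\Id .
\]
Then
\begin{equation}\label{hodge}
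\LL_\rho v=\dv\sigma(v)=\nabla(\nu\dv v)+\mu\nabla^\perp\curl v,\qquad \rho\dot u=\nabla F+\mu\nabla^\perp\omega .
\end{equation}
Recall that $C_c^\infty$ is dense in $V$; in the plane, the constants are limits of logarithmic cut-offs.

We need local existence only for compactly supported densities. This is a special case of \cite[Theorems 1.1, 1.2 and Proposition 3.1]{LiL}.

\begin{Lemma}[Li--Liang]\label{local}
Assume \eqref{laws}--\eqref{cc}, and let $\rho_0$ have compact support. On some interval $[0,T_*]$ there is a unique strong solution with initial density $\rho_0$ and initial momentum $\rho_0u_0$. It is classical for $t>0$, and
\begin{gather*}
\rho,P\in C(H^2\cap W^{2,q}),\qquad u,\ \sqrt t\,u_t\in L^\infty V,\qquad u_t,\ tu_{tt}\in L^2V,\\
\nabla^2u\in L^\infty L^2\cap L^1L^q,\qquad t\nabla^2u_t\in L^\infty L^2,\qquad t\nabla^3u\in L^\infty(L^2\cap L^q).
\end{gather*}
The time $T_*$ depends on the data only through the mass and upper bounds for $\|\rho_0\|_{W^{1,q}}$, $\|u_0\|_V$ and the radius of a disc $B_r$ containing the support of $\rho_0$.
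\end{Lemma}

We call a solution with these properties on $[0,T]$ \emph{regular}. It has $\nabla u\in L^1L^\infty$, so its flow $X(t,\cdot)$ is bi-Lipschitz and the support of $\rho$ stays in a fixed disc. Outside that disc, $v=u$ and $v=u_t$ solve $\Delta v+\nabla\dv v=0$. Interior estimates then give $|\nabla^kv|\le C|x|^{-k}\|v\|_V$ for $k\ge1$, and $|v|\le C\|v\|_V\log|x|$, when $|x|$ is large. Thus the integrations by parts below produce no terms at infinity. Since $H^2\cdot H^1\subset H^1$ on discs, it also follows that $\dot u$ and $t\ddot u$ belong to $L^2V$.

The following facts are classical. See \cite{St} for (2), \cite{W,CLMS} for (3), and \cite{BKM,HL2} for (4).

\begin{Lemma}\label{classical}
{\rm(1)} $\|f\|_p\le C\|f\|_2^{2/p}\|\nabla f\|_2^{1-2/p}$ for $2\le p<\infty$.

\noindent{\rm(2)} The Riesz transforms are bounded on $L^p$ for $1<p<\infty$, and on $L^2(\jx^adx)$ for $|a|<2$.

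\noindent{\rm(3)} $|\int f\det\nabla v|\le C\|\nabla f\|_2\|\nabla v\|_2^2$ for $f,\nabla v\in H^1$.

\noindent{\rm(4)} $\|\nabla v\|_\infty\le C\|(\dv v,\curl v)\|_\infty\log(e+\|\nabla^2v\|_q)+C\|\nabla v\|_2+C$ for $\nabla v\in L^2\cap W^{1,q}$.
\end{Lemma}

By (2) and \eqref{hodge}, for $1<p<\infty$ and $k\ge0$,
\begin{equation}\label{CZ}
\|\nabla^{k+1}u\|_p\le C\|\nabla^k(\theta,\omega)\|_p,\qquad\|\nabla^{k+1}(F,\omega)\|_p\le C\|\nabla^k(\rho\dot u)\|_p .
\end{equation}
Next comes a form of the Brezis--Gallou\"et--Wainger inequality \cite{BG,BW}.

\begin{Lemma}\label{log}
For $\Lambda\ge2$ we have $\|f\|_\infty\le C(\log\Lambda)^{1/2}\|\nabla f\|_2+C\Lambda^{-1}(\|f\|_2+\|\nabla f\|_4)$, with an absolute constant $C$.
\end{Lemma}

\begin{proof}
The mean of $f$ over the disc $|y-x|<\Lambda$ is at most $\Lambda^{-1}\|f\|_2$ in absolute value. It differs from $f(x)$ by at most $C\int_{|y-x|<\Lambda}|\nabla f(y)||y-x|^{-1}dy$. Apply H\"older's inequality, using $\|\nabla f\|_4$ on $|y-x|<\Lambda^{-2}$ and $\|\nabla f\|_2$ on the rest.
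\end{proof}

Spatial weights enter through the next two lemmas. The first is a variant of the Poincar\'e-type inequalities in \cite[Section 2]{LiL}.

\begin{Lemma}\label{poincare}
{\rm(1)} Let $\rho\ge0$, $\int\rho\ge1/K$ and $\int(\rho^\gamma+\jx^a\rho)\le K$. Let $p\ge2$, $r,s\ge0$ and $p(r+s)<a$. Then for $v\in V$,
\[
\Big(\int\rho\jx^{ps}|v-\bar v|^p\Big)^{1/p}\le C\|\jx^{-r}\nabla v\|_2,\qquad\|v\|_V\le C(\|\sqrt\rho\,v\|_2+\|\nabla v\|_2),
\]
where $C$ depends only on $K$ and the exponents.

\noindent{\rm(2)} If $0<\alpha<2$ and $\jx^{\alpha/2}\nabla v\in L^2$, there is a unique constant $v_\infty$ with $v-v_\infty\in L^{4/\alpha}$, and
\[
\|v-v_\infty\|_{4/\alpha}+|v_\infty-\bar v|\le C\|\jx^{\alpha/2}\nabla v\|_2 .
\]
\end{Lemma}

\begin{proof}
Let $\Omega_0=B_1$ and $\Omega_k=B_{2^k}\setminus B_{2^{k-1}}$, and let $v_k$ be the mean of $v$ over $\Omega_k$. The Poincar\'e--Sobolev inequality and scaling give, for $l<\infty$,
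\begin{equation}\label{dyadic}
2^{-2k/l}\|v-v_k\|_{L^l(\Omega_k)}+|v_{k+1}-v_k|\le C_l\|\nabla v\|_{L^2(\Omega_k\cup\Omega_{k+1})}.
\end{equation}

(1) By \eqref{dyadic}, $\|v-\bar v\|^p_{L^{pl}(\Omega_k)}\le C(k+1)^p2^{k(pr+2/l)}\|\jx^{-r}\nabla v\|_2^p$. Interpolation between $L^1$ and $L^\gamma$ gives $\|\rho\|_{L^{l'}(\Omega_k)}\le C2^{-ka(1-\gamma'/l)}$ for $l>\gamma'$. When $l$ is large, the product of these two bounds with $2^{kps}$ is summable in $k$. This proves the first inequality. The second follows from it, since $|\bar v|\|\rho\|_1^{1/2}\le\|\sqrt\rho\,v\|_2+\|\sqrt\rho(v-\bar v)\|_2$.

(2) Put $c_k=2^{k\alpha/2}\|\nabla v\|_{L^2(\Omega_k\cup\Omega_{k+1})}$, so that $\|c\|_{\ell^2}\le C\|\jx^{\alpha/2}\nabla v\|_2$. By \eqref{dyadic}, $v_k$ has a limit $v_\infty$ with $|v_\infty-\bar v|\le C\|c\|_{\ell^2}$, and
$\|v-v_\infty\|_{L^{4/\alpha}(\Omega_k)}\le C\sum_{j\ge k}2^{(k-j)\alpha/2}c_j$.
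The right side has norm at most $C\|c\|_{\ell^2}$ in $\ell^2$, hence in $\ell^{4/\alpha}$.
\end{proof}

\begin{Lemma}\label{elliptic}
Let $\rho\le K$ be as in Lemma \ref{poincare}{\rm(1)}, and let $0<\alpha<\min\{2,a\}$. Suppose that $v\in V$, that $f,G\in L^2$, and that $S=\sigma(v)+f$ satisfies $\dv S=\sqrt\rho\,G$. Then
\[
\|\nabla v\|_q\le C\big(\|f\|_q+\|S\|_2^{2/q}\|G\|_2^{1-2/q}\big),\qquad
\|\jx^{\alpha/2}\nabla v\|_2\le C\big(\|\jx^{\alpha/2}f\|_2+\|G\|_2\big).
\]
\end{Lemma}

\begin{proof}
Let $\Pi=\nabla\Delta^{-1}\dv$ be the orthogonal projection onto gradients. Then $\LL_\rho v=\dv(\Pi S-f)$. By \eqref{hodge}, $\nu\dv v$ and $\mu\curl v$ are sums of double Riesz transforms of $\Pi S-f$. Since $\nu\ge2\mu$, Lemma \ref{classical}(2) bounds $\nabla v$ by $\Pi S-f$ in both norms.

It remains to estimate $\Pi S$. The $L^q$ bound follows from $\|\nabla\Pi S\|_2=\|\sqrt\rho\,G\|_2$ and Lemma \ref{classical}(1). For the weighted bound, take a matrix field $\Psi\in C_c^\infty$ and write $\Pi\Psi=\nabla w$ with $\bar w=0$. By Lemmas \ref{poincare}(1) and \ref{classical}(2),
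\[
\int\Pi S:\Psi=-\int\sqrt\rho\,G\cdot w\le C\|G\|_2\|\jx^{-\alpha/2}\nabla w\|_2\le C\|G\|_2\|\jx^{-\alpha/2}\Psi\|_2 .\qedhere
\]
\end{proof}

Finally we differentiate the momentum equation along the flow. Put $U=u\circ X$ and $J=\det\nabla X$, so that $\rho\circ X=\rho_0/J$. For a matrix field $S$, let $\widetilde S=(S\circ X)\cof\nabla X$. A change of variables and the relation $\partial_t\nabla X=(\nabla u\circ X)\nabla X$ give
\[
\int\widetilde S:\nabla(v\circ X)=\int S:\nabla v,\qquad\partial_t\widetilde S=\widetilde{S'},\quad\text{where }S'=\dot S+S(\theta\Id-(\nabla u)^T).
\]
With $S_0=\sigma(u)-P\Id$, $S_1=S_0'$ and $S_2=S_1'$, the momentum equation $\rho\dot u=\dv S_0$ therefore yields
\begin{equation}\label{lagr}
\rho_0\partial_t^{k+1}U=\dv\widetilde S_k\quad(k=0,1,2),\qquad\rho\ddot u=\dv S_1 .
\end{equation}
Since $(\nabla v)^{\cdot}=\nabla\dot v-\nabla v\nabla u$, $\dot\lambda=-\beta\lambda\theta$ and $\dot P=-\gamma P\theta$, we have $S_1=\sigma(\dot u)+f_1$ and $S_2=\sigma(\ddot u)+f_2$. Here $f_1$ is a linear combination, with constant coefficients, of terms $\partial u\,\partial u$, $\lambda\,\partial u\,\partial u$ and $P\,\partial u$. Consequently
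\begin{equation}\label{f}
|f_1|\le C(\nu|\nabla u|+P)|\nabla u|,\qquad|f_2|\le C(\nu|\nabla u|+P)(|\nabla\dot u|+|\nabla u|^2).
\end{equation}

\begin{Lemma}\label{identity}
For a regular solution, with $(u^{(0)},u^{(1)},u^{(2)})=(u,\dot u,\ddot u)$,
\begin{equation}\label{energy}
\frac12\frac d{dt}\int\rho|u^{(k)}|^2=-\int S_k:\nabla u^{(k)}\qquad(k=0,1,2,\ t>0).
\end{equation}
Moreover $\sqrt\rho\,\dot u\in CL^2$, $\|(\sqrt\rho\,\dot u)(0)\|_2\le\|g\|_2$ and $u(0)=u_0$.
\end{Lemma}

\begin{proof}
Suppose that $w\in L^2V$, $\Sigma\in L^2L^2$ and $\rho_0w_t=\dv\Sigma$ on a compact time interval. By Lemma \ref{poincare}(1), this equation can be tested with any element of $V$. Mollification in time then shows, as in the Lions--Magenes lemma, that
\begin{equation}\label{LM}
\sqrt{\rho_0}\,w\in CL^2,\qquad\frac12\frac d{dt}\int\rho_0|w|^2=-\int\Sigma:\nabla w .
\end{equation}
Applying this to \eqref{lagr}, away from $t=0$ when $k=2$, gives \eqref{energy}. It also gives $\sqrt\rho\,\dot u\in CL^2$, because the maps $f\mapsto(fJ^{-1/2})\circ X^{-1}$ form a strongly continuous family of isometries of $L^2$.

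The initial value $g_*$ of $\sqrt\rho\,\dot u$ vanishes where $\rho_0=0$, and $\LL_{\rho_0}(u(0)-u_0)=\sqrt{\rho_0}(g_*-g)$. Test this with $u(0)-u_0$, which vanishes where $\rho_0>0$. We get $u(0)=u_0$, and then $g_*=g$ where $\rho_0>0$.
\end{proof}

\section{A priori estimates (I)}

In Sections 3 and 4, $(\rho,u)$ is a regular solution on $[0,T]$. Constants depend only on $\mu$, the exponents, and upper bounds for $T$ and
\[
M=\|(\rho_0,P(\rho_0))\|_{W^{2,q}}+\|\jx^{\alpha_1}\rho_0\|_1+\|\rho_0\|_1^{-1}+\|u_0\|_V+\|g\|_2 .
\]
In particular, they do not depend on the support of $\rho_0$. Since $\beta>3$, we can fix $\kappa$ with $1<\kappa<\frac{\beta-1}2$. Put
\[
R=1+\sup_{[0,T]\times\R^2}\rho,\qquad D=\int(\nu\theta^2+\mu\omega^2)\ge\mu\|\nabla u\|_2^2,\qquad\varphi=\|\sqrt\rho\,\dot u\|_2 .
\]
By \eqref{CZ},
\begin{equation}\label{gradF}
\|\nabla(F,\omega)\|_2\le CR^{1/2}\varphi .
\end{equation}

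\step{Step 1. The basic energy estimate:}

\begin{Lemma}\label{basic}
The mass is conserved, and with $a=\min\{1,\alpha_1\}$,
\[
\sup_{[0,T]}\int(\rho|u|^2+P+\jx^a\rho)+\int_0^TD\,dt\le C .
\]
\end{Lemma}

\begin{proof}
We have $\frac d{dt}\int(\frac12\rho|u|^2+\frac P{\gamma-1})=-D$ and $\frac d{dt}\int\jx^a\rho\le\int\rho|u|\le\|\rho\|_1^{1/2}\|\sqrt\rho\,u\|_2$.
\end{proof}

Thus Lemma \ref{poincare}(1) applies to $\rho(t)$, with constants independent of $R$.

\step{Step 2. First derivatives of the velocity:}

Define
\begin{equation}\label{Y}
Y=1+\int\Big(\frac{F^2}\nu+\mu\omega^2+h(\rho)\Big),\qquad h(\rho)=\rho\int_0^\rho\frac{s^{2\gamma-2}}{\nu(s)}\,ds .
\end{equation}
The function $\nu$ is increasing, and $P/\nu$ is either bounded or increasing. Hence
\begin{equation}\label{h}
\frac{P^2}{(2\gamma-1)\nu}\le h\le\frac P{\gamma-1}\sup_{s\le\rho}\frac{P(s)}{\nu(s)}\le C\Big(P+\frac{P^2}\nu\Big).
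\end{equation}
Since $\nu\theta^2=(F+P)^2/\nu$, the lower bound gives $D\le CY$. Also $\|F\|_2^2\le CR^\beta Y$.

\begin{Lemma}\label{first}
$\displaystyle\sup_{[0,T]}\log Y+\int_0^T\frac{\varphi^2}Y\,dt\le CR^\kappa$.
\end{Lemma}

\begin{proof}
By \eqref{hodge}, $\varphi^2=-\int(F\dv\dot u+\mu\omega\curl\dot u)$. With $b=\beta\lambda/\nu\in[0,\beta]$ we have $(1/\nu)^{\cdot}=b\theta/\nu$, and therefore
\[
\curl\dot u=\dot\omega+\theta\omega,\qquad
\dv\dot u=\dot\theta+\theta^2-2\det\nabla u=\frac{\dot F-\gamma P\theta}\nu+(b+1)\theta^2-2\det\nabla u .
\]
Since $\rho h'-h=P^2/\nu$, we also have
\[
Y'=\int\Big(\frac{2F\dot F+(b+1)\theta F^2}\nu+\mu(2\omega\dot\omega+\theta\omega^2)-\frac{\theta P^2}\nu\Big).
\]
Adding, and writing $\theta^2=\theta(F+P)/\nu$, we obtain
\[
Y'+2\varphi^2=\int\frac\theta\nu\Big[-(b+1)F^2+2(\gamma-b-1)FP-P^2\Big]-\mu\int\theta\omega^2+4\int F\det\nabla u .
\]
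Where $\theta\ge0$, the bracket is at most $CF^2$ by Young's inequality. Where $\theta<0$, we have $0\le P<-F$, so the absolute value of the bracket is at most $CF^2$. The pressure therefore drops out, and Lemma \ref{classical}(3) gives
\[
Y'+2\varphi^2\le CD^{1/2}\big(\|F^2/\nu\|_2+\|\omega\|_4^2\big)+CD\|\nabla F\|_2 .
\]
Let $\varepsilon=(\kappa-1)/\beta\in(0,1)$. By H\"older's inequality and Lemma \ref{classical}(1),
\[
\|F^2/\nu\|_2\le C\|F/\sqrt\nu\|_2^{1-\varepsilon}\|F\|_{2(1+\varepsilon)/\varepsilon}^{1+\varepsilon}
\le CY^{\frac{1-\varepsilon}2}\|F\|_2^\varepsilon\|\nabla F\|_2\le CR^{\frac{\kappa-1}2}Y^{\frac12}\|\nabla F\|_2,
\]
and $\|\omega\|_4^2\le CY^{1/2}\|\nabla\omega\|_2$. Using \eqref{gradF} and $D\le CY$, we get $Y'+2\varphi^2\le C(R^\kappa DY)^{1/2}\varphi$. Hence $Y'+\varphi^2\le CR^\kappa DY$. Divide by $Y$ and apply Lemma \ref{basic}.
\end{proof}

\step{Step 3. The acceleration:}

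Only the logarithm of the next bound will matter, so powers of $R$ are harmless here.

\begin{Lemma}\label{second}
$\displaystyle\sup_{[0,T]}\varphi^2+\int_0^T\big(\|\nabla\dot u\|_2^2+\|F\|_2+\|\nabla F\|_4\big)dt\le\exp(CR^\kappa)$.
\end{Lemma}

\begin{proof}
By \eqref{energy}, \eqref{f}, \eqref{CZ}, Lemma \ref{classical}(1) and \eqref{gradF},
\[
(\varphi^2)'+\mu\|\nabla\dot u\|_2^2\le C\|f_1\|_2^2\le CR^C\|(F,\omega,P)\|_4^4\le CR^C(1+Y\varphi^2).
\]
Lemma \ref{first} gives $\int_0^TY\varphi^2dt\le\sup Y^2\int_0^T\varphi^2Y^{-1}dt\le\exp(CR^\kappa)$, and $\varphi(0)\le\|g\|_2$. This bounds the first two terms. For the other two, use $\|F\|_2^2\le CR^\beta Y$ and, by \eqref{CZ} and Lemma \ref{poincare}(1),
\[
\|\nabla F\|_4\le C\|\rho\dot u\|_4\le CR(\varphi+\|\nabla\dot u\|_2).\qedhere
\]
\end{proof}

\step{Step 4. The bound on the density:}

\begin{Lemma}\label{upper}
$R\le C$.
\end{Lemma}

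\begin{proof}
Let $I=1+\int_0^T\|F\|_\infty dt$. Along a particle path, either $\rho$ vanishes identically or
\[
\big(2\mu\log\rho+\rho^\beta/\beta\big)^{\cdot}=-\nu\theta=-F-P\le\|F\|_\infty .
\]
Hence $R^\beta\le CI$.

Apply Lemma \ref{log} with $\Lambda=\exp(CR^\kappa)$, the bound in Lemma \ref{second}. By \eqref{gradF}, the Cauchy--Schwarz inequality and Lemma \ref{first},
\[
I\le C+CR^{\frac{\kappa+1}2}\int_0^T\varphi\,dt\le C+CR^{\kappa+\frac12}\Big(\int_0^TY\,dt\Big)^{1/2}.
\]
On the other hand, $\int P\le C$, so
\[
\int\frac{F^2+P^2}\nu=\int\nu\theta^2-2\int\frac{FP}\nu\le D+C\|F\|_\infty .
\]
With \eqref{h}, this gives $Y\le C(1+D+\|F\|_\infty)$, and so $\int_0^TY\,dt\le CI$. Thus $I\le CR^{\kappa+1/2}I^{1/2}$, and
\[
R^\beta\le CI\le CR^{2\kappa+1}.
\]
Since $2\kappa+1<\beta$, the lemma follows.
\end{proof}

\section{Higher order estimates}

Put $m=1+\|\nabla\dot u\|_2$ and $\psi=\|\sqrt\rho\,\ddot u\|_2$. By Section 3, $F$ and $\omega$ are bounded in $H^1$. Together with \eqref{CZ} and Lemma \ref{poincare}(1), that section gives, for $2\le p<\infty$,
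\begin{equation}\label{summary}
\varphi+\|u\|_V+\|(F,\nabla u,f_1)\|_p+\int_0^Tm^2dt\le C,\qquad\|\dot u\|_V+\|S_1\|_2+\|\nabla(F,\omega)\|_p\le Cm .
\end{equation}
Lemma \ref{log} with $\Lambda=2m$ then gives $\|(F,\omega,\theta)\|_\infty\le Cm^{1/2}$.

\begin{Lemma}\label{gradrho}
$\|\nabla\rho\|_q\le C$ and $\|\nabla u\|_\infty+\|\nabla^2u\|_q\le Cm$.
\end{Lemma}

\begin{proof}
Let $Q=e+\|\nabla\rho\|_q$. From \eqref{CZ} and
\begin{equation}\label{dtheta}
\nu\nabla\theta=\nabla F+\nabla P-\theta\nabla\lambda
\end{equation}
we get $\|\nabla^2u\|_q\le CmQ$. By Lemma \ref{classical}(4), $\|\nabla u\|_\infty\le Cm^{1/2}\log(mQ)\le Cm\log Q$. The continuity equation now gives
\[
Q'\le C\|\nabla u\|_\infty Q+C\|\nabla\theta\|_q\le CmQ\log Q ,
\]
so $\log\log Q$ is bounded.
\end{proof}

\begin{Lemma}\label{third}
$\displaystyle\sup_{(0,T]}(tm^2+t^2\psi^2)+\int_0^T\big(t\psi^2+t^2\|\nabla\ddot u\|_2^2\big)dt\le C$.
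\end{Lemma}

\begin{proof}
By \eqref{f} and Lemma \ref{gradrho}, $\|f_2\|_2\le Cm^2$. From \eqref{lagr}, \eqref{energy} and $(\nabla\dot u)^{\cdot}=\nabla\ddot u-\nabla\dot u\nabla u$ we obtain, in turn,
\begin{gather*}
\psi^2=-\int S_1:\nabla\ddot u\le Cm\|\nabla\ddot u\|_2,\qquad(\psi^2)'+\mu\|\nabla\ddot u\|_2^2\le Cm^4,\\
(\|\nabla\dot u\|_2^2)'\le2m\|\nabla\ddot u\|_2+Cm^3 .
\end{gather*}
Hence $N=t^2\psi^2+t\|\nabla\dot u\|_2^2$ satisfies
\[
N'+\frac\mu2t^2\|\nabla\ddot u\|_2^2\le Cm^2(1+N).
\]
Since $t\ddot u\in L^2V$, the first inequality shows that $N/t$ is integrable. So $N\to0$ along a sequence of times tending to $0$, and we apply Gronwall's inequality from those times. The bound for $\int_0^Tt\psi^2dt$ then follows from the first inequality.
\end{proof}

\begin{Lemma}\label{weights}
We have
\begin{gather*}
\|\jx^{\alpha_1}\rho\|_1+\|\jx^{\alpha/2}(\sqrt\rho\,u,\nabla u)\|_2+\|u\|_\infty\le C,\qquad\|\jx^{\alpha/2}\sqrt\rho\,\dot u\|_2\le Cm,\\
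\|\jx^{\alpha/2}\nabla\dot u\|_2+\|\dot u\|_\infty\le C(m+\psi),\qquad\|\nabla\dot u\|_q\le Ct^{\frac1q-1}.
\end{gather*}
\end{Lemma}

\begin{proof}
By \eqref{summary} and Morrey's inequality, $|u|\le C\jx$. Hence $\frac d{dt}\int\jx^{\alpha_1}\rho\le C\int\jx^{\alpha_1}\rho$, and Lemmas \ref{poincare} and \ref{elliptic} are available with $a=\alpha_1$. The former bounds the weighted norms of $\sqrt\rho\,u$ and $\sqrt\rho\,\dot u$. Apply the latter to $\dv S_0=\rho\dot u$ and then to $\dv S_1=\rho\ddot u$. Since $\|\jx^{\alpha/2}P\|_2\le C$ and $|f_1|\le Cm|\nabla u|$, this bounds the weighted norms of $\nabla u$ and $\nabla\dot u$. It also gives $\|\nabla\dot u\|_q\le C(1+m^{2/q}\psi^{1-2/q})$, which is at most $Ct^{1/q-1}$ by Lemma \ref{third}. Finally, by Lemma \ref{poincare}(2) and Morrey's inequality,
\[
\|v\|_\infty\le C\big(|\bar v|+\|\jx^{\alpha/2}\nabla v\|_2+\|\nabla v\|_q\big).\qedhere
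\]
\end{proof}

Below, $C_*$ denotes a constant that may also depend on $\|\nabla^2P(\rho_0)\|_2$.

\begin{Lemma}\label{W2q}
$\|(\rho,P)\|_{W^{2,q}}+\|\nabla^2u\|_2\le C$, $\ \|\nabla u\|_{W^{2,q}}\le Ct^{\frac1q-1}$ and $\|\nabla^3u\|_2\le C_*m$.
\end{Lemma}

\begin{proof}
Let $Z=1+\|(\rho,P)\|_{W^{2,q}}$, $p\in\{2,q\}$ and $A=\||\dot u||\nabla\rho|\|_p$. Integration by parts gives
\[
A^p=-\int\rho\dv\big(|\dot u|^p|\nabla\rho|^{p-2}\nabla\rho\big)\le C\|\rho|\dot u|^2\nabla^2\rho\|_{p/2}A^{p-2}+C\|\nabla\dot u\|_pA^{p-1}.
\]
By Lemma \ref{poincare}(1), $\|\rho|\dot u|^2\|_r\le Cm^2$ for each $1\le r<\infty$. Hence $A\le C(mZ^{1/2}+\|\nabla\dot u\|_p)$, and \eqref{CZ} gives
\[
\|\nabla^2(F,\omega)\|_p\le C(mZ+\|\nabla\dot u\|_p).
\]
Differentiating \eqref{dtheta}, we have
\begin{equation}\label{ddtheta}
|\nu\nabla^2\theta-\nabla^2P|\le|\nabla^2F|+2|\nabla\lambda||\nabla\theta|+|\theta||\nabla^2\lambda| ,
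\end{equation}
where $\|\nabla\lambda\|_\infty+\|\nabla^2\lambda\|_q\le CZ$ by Lemma \ref{gradrho}. Taking $p=q$, we find $\|\nabla u\|_{W^{2,q}}\le C(mZ+t^{1/q-1})$. The equations $\dot\rho=-\rho\theta$ and $\dot P=-\gamma P\theta$ then yield
\[
Z'\le C\|\nabla u\|_{W^{1,q}}Z+C\|\nabla^2\theta\|_q\le C(mZ+t^{\frac1q-1}).
\]
Thus $Z\le C$. The bound on $\|\nabla u\|_{W^{2,q}}$ follows because $m\le Ct^{-1/2}$.

Next, $\|\nabla P\|_2^2\le\|P\|_{q'}\|\Delta P\|_q\le C$, so \eqref{dtheta} gives $\|\nabla^2u\|_2\le C$. Taking $p=2$, and using $\|\theta\|_{2q/(q-2)}\le C$ in \eqref{ddtheta}, we get
\begin{equation}\label{equiv}
\|\nu\nabla^2\theta-\nabla^2P\|_2+\|\nabla^2\omega\|_2\le Cm .
\end{equation}
Finally, differentiating the equation for $P$ twice gives
\begin{equation}\label{ddP}
|(\nabla^2P)^{\cdot}|\le C\big(|\nabla u||\nabla^2P|+|\nabla^2u|+|\nabla^2\theta|\big).
\end{equation}
Hence $(\|\nabla^2P\|_2)'\le Cm(1+\|\nabla^2P\|_2)$. So $\|\nabla^2P\|_2\le C_*$, and \eqref{equiv} bounds $\|\nabla^3u\|_2$.
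\end{proof}

\begin{Lemma}\label{time}
We have
\begin{gather*}
\|u_t\|_V\le Cm,\qquad\|\sqrt\rho\,u_{tt}\|_2\le C(m+\psi),\\
\|\nabla^2u_t\|_2\le C_*(m+\psi),\qquad\|\nabla u_{tt}\|_2\le\|\nabla\ddot u\|_2+C_*(m^2+\psi).
\end{gather*}
\end{Lemma}

\begin{proof}
We have $\LL_\rho\dot u=\rho\ddot u-\dv f_1$, with $\|\nabla f_1\|_2\le Cm$ and $\|\nabla\nu\|_\infty\le C$. So \eqref{hodge} gives $\|\nabla^2\dot u\|_2\le C(m+\psi)$. Now use the identities
\[
u_t=\dot u-u\cdot\nabla u,\qquad u_{tt}=\ddot u-u\cdot\nabla(\dot u+u_t)-u_t\cdot\nabla u .
\]
After differentiating, estimate each product in $L^2$ by putting one factor in $L^\infty$. The bounds needed are $\|u\|_\infty\le C$, $\|\nabla u\|_\infty\le Cm$ and $\|u_t\|_\infty\le C(m+\psi)$, which follow from Lemmas \ref{gradrho} and \ref{weights}.
\end{proof}

\section{The proof of main results}

\noindent{\bf The proof of Theorem \ref{main}.}

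\step{Step 1. Existence:}

Suppose first that $\rho_0$ has compact support. As long as the regular solution exists, it satisfies \eqref{data} and \eqref{cc} with $g=\sqrt\rho\,\dot u$. On bounded time intervals, Sections 3 and 4 bound $\|\rho\|_{W^{1,q}}$, $\|u\|_V$ and $\|u\|_\infty$, and hence also the support of $\rho$. Lemma \ref{local} can therefore be reapplied on overlapping intervals of fixed length, and the solution is global.

In general, let $\rho_0^n=\chi(x/n)\rho_0$ with $n$ large. By Lemma \ref{poincare}(1), the operator $\rho_0^n-\LL_{\rho_0^n}$ is coercive on $V$, uniformly in $n$. Let $w^n\in V$ solve
\[
\rho_0^nw^n-\LL_{\rho_0^n}w^n=\LL_{\rho_0^n}u_0-\nabla P(\rho_0^n)-\sqrt{\rho_0^n}\,g .
\]
By \eqref{cc}, the right side tends to $0$ in $V'$, so $w^n\to0$ in $V$. The pair $(\rho_0^n,u_0^n)$ with $u_0^n=u_0+w^n$ satisfies \eqref{cc} with $g^n=g+\sqrt{\rho_0^n}\,w^n$. By \eqref{hodge} and \eqref{dtheta}, $\nabla u_0^n\in H^1$. The quantity $M$ is bounded uniformly in $n$, and so is $\|\nabla^2P(\rho_0^n)\|_2$ in case (d).

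The corresponding global solutions obey the estimates of Sections 3 and 4 uniformly. In particular, $\rho^n$ is bounded in $W^{1,\infty}((0,T)\times\R^2)$, and $u^n$ is bounded in $L^\infty H^2_{loc}\cap H^1(0,T;V)$. Along a subsequence, $(\rho^n,u^n)$ converges locally uniformly on $[0,\infty)\times\R^2$. The derivatives estimated above, including $\dot u^n$ and $\ddot u^n$, converge weakly on compact subsets of $\{t>0\}$. The limit $(\rho,u)$ solves \eqref{CNS}. By lower semicontinuity it inherits the space-time bounds given by \eqref{summary} and Lemmas \ref{gradrho}--\ref{time}. These include all the bounds in (a), (c) and (d).

\step{Step 2. Continuity in time:}

Since $u$ is bounded and $\nabla u\in L^1W^{2,q}$, the linear transport equations for $\rho$ and $P$ give $\rho,P\in CW^{2,q}$. Particles move a bounded distance, so the tails of $\int\jx^{\alpha_1}\rho$ are uniformly small and $\jx^{\alpha_1}\rho\in CL^1$. By interpolation, $\nabla P\in CL^2$.

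From $u_t\in L^2V$ we get $u\in CV$. Since $\dot u\in L^2V$ and $S_1\in L^2L^2$, \eqref{LM} gives $\sqrt\rho\,\dot u\in CL^2$, as in Lemma \ref{identity}. Then \eqref{hodge} and \eqref{dtheta} give $\nabla^2u\in CL^2$. Lemma \ref{weights} also holds with a slightly larger $\alpha$. This controls the tails of the weighted norms, and so proves the weighted continuity in (a) and (c).

Define $u_\infty(t)$ by Lemma \ref{poincare}(2). That lemma shows that $u_\infty$ is continuous and $u-u_\infty\in CL^{4/\alpha}$. The function
\[
u_t-(\dot u)_\infty=\dot u-(\dot u)_\infty-u\cdot\nabla u
\]
has the last two properties in (b), by Lemmas \ref{poincare}(2), \ref{third} and \ref{weights}. Integrating it in time shows that $u_\infty'=(\dot u)_\infty$. This proves (b).

On $[\tau,T]$ with $\tau>0$, both $\nabla^2u$ and $\dot u$ are bounded in $W^{1,q}_{loc}$. They are also continuous into $L^2_{loc}$; for $\dot u$ this follows from $\partial_t\dot u=\ddot u-u\cdot\nabla\dot u$. Hence they are continuous in $(t,x)$. So are $\nabla u$, $u_t$, $\nabla\rho$ and $\rho_t$, and the solution is classical.

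\step{Step 3. Uniqueness:}

Any solution in the stated class satisfies \eqref{lagr} with $k=0$. That is,
\[
\rho_0U_t=\dv\big(\mathcal A\nabla U-P(\rho_0)J^{-\gamma}\cof\nabla X\big),
\]
where
\[
\mathcal A\xi=\big[\mu\,\xi(\nabla X)^{-1}+(\mu+\rho_0^\beta J^{-\beta})\operatorname{tr}(\xi(\nabla X)^{-1})\Id\big]\cof\nabla X .
\]
The values of $\nabla X$ lie in a compact set of matrices with positive determinant. On this set $\mathcal A\xi:\xi\ge c|\xi|^2$, and the coefficients are uniformly Lipschitz in $\nabla X$. Let $w=U^1-U^2$ be the difference of two solutions, and put $E=\|\sqrt{\rho_0}\,w\|_2^2+c\int_0^t\|\nabla w\|_2^2\,ds$. By \eqref{LM} and the identity $\nabla X^1-\nabla X^2=\int_0^t\nabla w\,ds$,
\[
E'\le C(1+\|\nabla U^2\|_\infty^2)\|\nabla X^1-\nabla X^2\|_2^2\le C(1+\|\nabla U^2\|_\infty^2)E .
\]
Since $E(0)=0$, we get $E=0$. The flows, velocities and densities therefore agree. \hfill$\Box$

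\bigskip
\noindent{\bf The proof of Theorem \ref{sharp}.}
A solution with the regularity asserted in \cite{JWX} lies in our uniqueness class, so it suffices to examine the solution of Theorem \ref{main}. Let $\HH=L^2(\jx^\alpha dx)$ and $\LL_0=\mu\Delta+\mu\nabla\dv$. Fix a bump $\phi$ supported in $B_1$ with $\int\phi=1$.

We shall use the following way of producing data. Let $\rho_0$ be as in \eqref{data}, and let $g\in\HH$ satisfy $\int\sqrt{\rho_0}\,g=0$. Then \eqref{cc} has a solution $u_0\in V$, unique up to a constant, and $\nabla u_0\in H^1$ by \eqref{hodge} and \eqref{dtheta}. By Lemmas \ref{poincare} and \ref{elliptic}, the weighted conditions in \eqref{extra} hold, and the constant can be chosen so that $u_0\in L^{4/\alpha}$.

\step{Failure of (i):}

Take $\gamma=\beta$, $\rho_0=e^{-|x|^2}$ and $u_0=K\chi(x/n)e_1$. Here $n=n(K)$ is so large that $v_0=u_0-Ke_1$ satisfies $\|\sqrt{\rho_0}\,v_0\|_2\le1$. These data satisfy all the hypotheses. Let $(\rho,v)$ be the solution with data $(\rho_0,v_0)$. By Galilean invariance and uniqueness, the solution with data $(\rho_0,u_0)$ has $u_\infty=v_\infty+Ke_1$. The bounds of Lemma \ref{basic} for $(\rho,v)$ on $[0,1]$ are independent of $K$.

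Convolution with the fundamental solution of $\LL_0$ gives a field $\Phi$ with $\LL_0\Phi=\phi e_1$, $|\Phi|\le C\log(2+|x|)$ and $|\nabla\Phi|\le C\jx^{-1}$. Test the momentum equation with $\Phi$. There are no terms at infinity, because $S_0\in\HH$ and $v-v_\infty\in L^{4/\alpha}$. We obtain
\[
v_\infty\cdot e_1=\int\phi\,v\cdot e_1-\frac d{dt}\int\rho v\cdot\Phi+\int\rho v\otimes v:\nabla\Phi+\int(P-\lambda\dv v)\dv\Phi .
\]
Since $\lambda=P$, we have $\int\lambda|\dv v|\le\|P\|_1^{1/2}D^{1/2}$. Lemmas \ref{basic} and \ref{poincare}(1) now give $|\int_0^1v_\infty\cdot e_1\,dt|\le C$, with $C$ independent of $K$. For $K>C$ it follows that $u_\infty\not\equiv0$, whereas $u_\infty(0)=0$. By (b), for every $p<\infty$, each of $u(t)$ and $u_t(t)$ lies outside $L^p$ for a set of times of positive measure.

\step{Failure of (ii):}

For $0<\tau<1$ define a bounded operator on $\HH$ by $T_\tau g=\sqrt{\rho_0}\,w$, where $w\in V$ solves $\rho_0w-\tau\LL_{\rho_0}w=\sqrt{\rho_0}\,g$. We first show that (ii) implies
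\begin{equation}\label{UB}
\sup_{0<\tau<1}\|T_\tau\|_{\HH\to\HH}<\infty .
\end{equation}
Let $g\in\HH$ with $\int\sqrt{\rho_0}\,g=0$, and take the corresponding solution on $[0,1]$. We have $\|\nabla X-\Id\|_\infty\le Ct^{1/2}$ and $\|\nabla\dot u\|_2\le Ct^{-1/2}$. So \eqref{lagr} with $k=1$ reads $\rho_0U_{tt}=\LL_{\rho_0}U_t+\dv f$ with $f\in L^\infty L^2$, and $\rho_0U_t(0)=\sqrt{\rho_0}\,g$. Hence $w=\tau^{-1}\int_0^1e^{-t/\tau}U_t\,dt$ satisfies
\[
\|\rho_0w-\tau\LL_{\rho_0}w-\sqrt{\rho_0}\,g\|_{V'}\le C\tau .
\]
The operator $\rho_0-\tau\LL_{\rho_0}$ has coercivity constant at least $c\tau$ on $V$. By Lemma \ref{poincare}(1), it follows that $\|T_\tau g-\sqrt{\rho_0}\,w\|_\HH\le C$. Under (ii), $\sqrt{\rho_0}\,U_t$ is bounded in $\HH$, so $T_\tau g$ is bounded in $\HH$ uniformly in $\tau$. Since $T_\tau$ fixes $\sqrt{\rho_0}\,e_1$ and $\sqrt{\rho_0}\,e_2$, the same is true for every $g\in\HH$. The Banach--Steinhaus theorem gives \eqref{UB}.

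We now construct a density for which \eqref{UB} fails. For $|z|\ge4$, put $\phi_z=\phi(\cdot-z)$, and let $w^z\in V$ be the smooth solution of $\phi_zw^z-\LL_0w^z=\phi e_1$. Testing with $e_1$ gives $\|\sqrt{\phi_z}\,w^z\|_2\ge1$. By \eqref{dyadic}, the means of any $v\in V$ over $B_1$ and $z+B_1$ differ by at most $C\|\nabla v\|_2\log|z|$. Testing with $w^z$ therefore gives $\|w^z\|_V\le C\log^2|z|$.

Define bumps $\zeta_k$ with disjoint supports inductively. Choose $r\ge2$ so that $B_{r/2}$ contains the supports of $\zeta_1,\dots,\zeta_{k-1}$. Choose a bump $\eta$ that is supported in $r/2<|x|<3r$ and equals $1$ on $r\le|x|\le2r$. For $|z|>4r$, put
\[
\zeta_k=\eta+\phi_z,\qquad w_k=(1-\chi(x/r))w^z .
\]
Then $\zeta_kw_k-\LL_0w_k$ equals $\eta w_k$ plus terms of order at most one in $w^z$ that are supported where $\eta=1$. It therefore has the form $\sqrt{\zeta_k}\,G_k$, where $G_k$ vanishes outside the support of $\eta$ and $\|G_k\|_\HH\le C(r)\log^2|z|$. On the other hand, $\|\sqrt{\zeta_k}\,w_k\|_\HH\ge(|z|-1)^{\alpha/2}$. Fix $z$ so large that $\|\sqrt{\zeta_k}\,w_k\|_\HH\ge k(1+\|G_k\|_\HH)$.

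Let $\rho_0=\sum_j\tau_j\zeta_j$. Then $\rho_0w_k-\tau_k\LL_{\rho_0}w_k=\sqrt{\rho_0}\,g_k$, where
\[
g_k=\sqrt{\tau_k}\,G_k+\sum_{j>k}\sqrt{\tau_j\zeta_j}\,w_k-\tau_k\sum_{j\ge k}\tau_j^{\beta-\frac12}\zeta_j^{-\frac12}\nabla(\zeta_j^\beta\dv w_k).
\]
Choose $\tau_j\downarrow0$ so fast that $\rho_0$ satisfies \eqref{data} and $\|g_k-\sqrt{\tau_k}\,G_k\|_\HH\le\sqrt{\tau_k}$ for every $k$. Then $\|T_{\tau_k}g_k\|_\HH=\|\sqrt{\rho_0}\,w_k\|_\HH\ge k\|g_k\|_\HH$, which contradicts \eqref{UB}.

\step{Failure of (iii):}

Suppose that $\nabla^3u\in L^2L^2$. The solution inherits from \eqref{equiv} that $\nu\nabla^2\theta-\nabla^2P\in L^2L^2$, so $\nabla^2P(t)\in L^2$ for some $t>0$. Integrating \eqref{ddP} backwards along particle paths gives $\nabla^2P(\rho_0)\in L^2$.

This condition does not follow from the other hypotheses. Take $\gamma=\frac98$, $q>4$, $\alpha_1=\frac32$, $g=0$ and $\rho_0=\jx^{-4}(2+\sin\jx^{11/4})$. Then \eqref{data} holds. The leading term of $\partial_r^2P(\rho_0)$ is $|x|^{-1}$ times a nonzero periodic function of $\jx^{11/4}$, and this is not in $L^2$. \hfill$\Box$

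\end{document}
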